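\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Bs}{\mathscr{B}}
\newcommand{\Ss}{\mathscr{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\title[Classifying non-compact Besov embeddings]
{A Short Proof of the Classification of Non-compact Embeddings between Besov Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chuah, Lang and Yao determined which embeddings between Besov spaces, on $\R^n$
and on bounded Lipschitz domains, are strictly singular or finitely strictly
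singular. We give a short proof of their classification for the full range of
parameters. One elementary lemma shows that a subspace on which a critical
embedding with $q_0<q_1$ is bounded below is normed by a bounded number of
wavelet levels. The three singularity assertions, previously obtained by three
different methods, then follow in a few lines each.
\end{abstract}

\maketitle

\section{Introduction}

Limiting Sobolev embeddings are not compact, but some are closer to being
compact than others. Bourgain and Gromov \cite{BG} proved that the embedding of
$W^{1,1}$ into $L^{n/(n-1)}$ on a cube is finitely strictly singular. Lang and
Mihula \cite{LM} showed that this property distinguishes the optimal Lebesgue
target of a Sobolev space from the optimal Lorentz target, for which even strict
singularity fails.

For Besov spaces, Chuah, Lang and Yao \cite{CLY} found the complete picture,
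which they applied to Sobolev--Lorentz embeddings in \cite{CLY2}; see also the
survey \cite{EL}. The purpose of this note is to prove their two main theorems
more simply. Throughout, $p_0,p_1,q_0,q_1\in(0,\infty]$, $s_0,s_1\in\R$, and
\[
 d:=s_0-s_1-\max\Big(0,\frac n{p_0}-\frac n{p_1}\Big)
\]
is the excess of smoothness. On bounded domains the classification is as follows.

\begin{thm}[{\cite[Theorem 1.1]{CLY}}]\label{thm:dom}
Let $\Omega\subset\R^n$ be a non-empty bounded Lipschitz open set. The inclusion
$\Bs^{s_0}_{p_0q_0}(\Omega)\subset\Bs^{s_1}_{p_1q_1}(\Omega)$
\begin{enumerate}[(i)]
\item fails if and only if $d<0$, or $d=0$ and $q_0>q_1$;
\item is compact if and only if $d>0$;
\item is finitely strictly singular but not compact if and only if $d=0$,
      $q_0<q_1$, and either $p_0<p_1$ or $p_1<p_0=\infty$;
\item is strictly singular but not finitely strictly singular if and only if
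      $d=0$, $q_0<q_1$, and either $p_1\le p_0<\infty$ or $p_0=p_1=\infty$;
\item holds but is not strictly singular if and only if $d=0$ and $q_0=q_1$.
\end{enumerate}
\end{thm}

On the whole space only three possibilities remain.

\begin{thm}[{\cite[Theorem 1.2]{CLY}}]\label{thm:Rn}
The inclusion $\Bs^{s_0}_{p_0q_0}(\R^n)\subset\Bs^{s_1}_{p_1q_1}(\R^n)$
\begin{enumerate}[(i)]
\item fails if and only if $p_0>p_1$, or $d<0$, or $d=0$ and $q_0>q_1$;
\item is finitely strictly singular but not compact if and only if $p_0<p_1$
      and either $d>0$, or $d=0$ and $q_0<q_1$;
\item holds but is not strictly singular if and only if we are in one of the cases
\begin{itemize}
 \item $p_0=p_1$ and $d>0$;
 \item $p_0=p_1$, $d=0$ and $q_0\le q_1$;
 \item $p_0<p_1$, $d=0$ and $q_0=q_1$.
\end{itemize}
\end{enumerate}
\end{thm}

The difficulty lies in the case $d=0$, $q_0<q_1$. After passing to wavelet
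coefficients, \cite{CLY} treats it by three separate methods.
\begin{itemize}
\item Finite strict singularity for $p_0<p_1$ comes from Milman's lemma on flat
      vectors in subspaces of $c_0$ (see \cite{Mil} and \cite[Lemma 4]{Pli}) and
      a mixed-norm interpolation inequality.
\item Finite strict singularity for $p_1<p_0=\infty$ comes from the diagonal
      theorem of Lef\`evre and Rodr\'iguez-Piazza \cite[Theorem 3.3]{LRP}, which
      is quoted and then extended to small exponents.
\item Strict singularity for $p_1\le p_0$ comes from the Aoki--Rolewicz theorem
      and a gliding hump construction with estimates for the tails.
\end{itemize}
We replace all three by Lemma~\ref{lem:key}. It says that if the $\ell^q$ and
$\ell^r$ quasi-norms, $q<r$, are equivalent on a space of vector-valued
sequences, then a bounded number of coordinates control every element of that
space. To find them, we take a maximal family of vectors whose large coordinates
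are disjoint. No convexity is needed, so exponents below $1$ require no separate
treatment. Apart from H\"older's inequality, the only results we quote are the
wavelet characterization of Besov spaces, the existence of an extension
operator, and Khintchine's inequality.

Several ingredients are borrowed. The use of wavelets, the test subspaces behind
the negative assertions, and the reduction of $d>0$ to $d=0$ on $\R^n$ follow
\cite{CLY}. Lemma~\ref{lem:key} is a finite form of the classical gliding hump
method, and the maximal disjoint family is the device used in the sunflower lemma
of Erd\H os and Rado \cite{ER}. The closest earlier results known to us are
Milman's lemma, which is sharper for scalar sequences, and the diagonal theorem
of \cite{LRP} for Banach spaces. The dimension count in $L^2$ that ends the proof
of Proposition~\ref{prop:critical} is the standard proof of a theorem of
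Grothendieck \cite{Gro}, as in \cite[Theorem 5.2]{Rud}. Our contribution is to
run the whole classification through the one lemma.

Section~\ref{sec:prelim} fixes the notation and passes to sequence spaces, which
are studied in Section~\ref{sec:seq}. The two theorems are deduced in
Section~\ref{sec:proof}, and their homogeneous counterpart in
Section~\ref{sec:homo}. Section~\ref{sec:further} contains two comments on the
method.

\section{Preliminaries}\label{sec:prelim}

As in \cite{CLY}, scalars are real.

\begin{defn}
Let $T:X\to Y$ be a bounded operator between quasi-Banach spaces and let
$M\ge1$. A linear subspace $V\subset X$ is an \emph{$M$-subspace} for $T$ if
$\|x\|\le M\|Tx\|$ for all $x\in V$. The operator is \emph{strictly singular}
if, for every $M$, all $M$-subspaces are finite dimensional. It is
\emph{finitely strictly singular} if, for every $M$, their dimensions have a
finite upper bound.
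\end{defn}

The last condition says exactly that the Bernstein numbers of $T$ tend to zero.
Like compactness, both properties pass from $T$ to any product $BTA$ with $A,B$
bounded. Indeed, $A$ maps an $M$-subspace for $BTA$ injectively onto a subspace
on which $\|y\|\le M\|A\|\|B\|\|Ty\|$.

We write $\Bs^s_{pq}(\R^n)$ for the usual Besov space, and $\Bs^s_{pq}(\Omega)$
for the space of restrictions of its elements to $\Omega$, with the quotient
quasi-norm.

\begin{defn}\label{def:seq}
Let $\Gamma$ be a disjoint union of non-empty countable sets $\Gamma_j$,
$j\ge0$, called \emph{levels}. For $a:\Gamma\to\R$ let $a_j$ be the restriction
of $a$ to $\Gamma_j$. The space $b^s_{pq}(\Gamma)$ is defined by the quasi-norm
\[
 \Big\|\big(2^{j(s-n/p)}\|a_j\|_{\ell^p(\Gamma_j)}\big)_j\Big\|_{\ell^q}.
\]
For $k=0,1$ we put $b_k(\Gamma):=b^{s_k}_{p_kq_k}(\Gamma)$ and
\[
 |a_j|_k:=2^{j(s_k-n/p_k)}\|a_j\|_{\ell^{p_k}(\Gamma_j)},\qquad
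 \|a\|_k:=\big\|(|a_j|_k)_j\big\|_{\ell^{q_k}}.
\]
When $b_0(\Gamma)\subset b_1(\Gamma)$, the inclusion map is denoted by $\iota$.
\end{defn}

We use two index sets. The set $D$ has finite levels, with $\#D_j=2^{jn}$. The
set $\Lambda$ has infinite levels $\Lambda_j=\{j\}\times G_j\times\Z^n$, where
$G_0=\{0,1\}^n$ and $G_j=G_0\setminus\{0\}$ for $j\ge1$.

\begin{prop}[{\cite[Theorem 1.20]{Tri}}]\label{prop:wavelet}
For every sufficiently large $N$ there are Daubechies wavelets
$\psi_\lambda\in C^N_c(\R^n)$, $\lambda=(j,g,m)\in\Lambda$, with
$\|\psi_\lambda\|_{L^2}=2^{-jn/2}$ and
$\supp\psi_\lambda\subset B(2^{-j}m,\rho2^{-j})$ for a fixed $\rho$, such that
for $k=0,1$ the map
\[
 a\longmapsto\sum_{\lambda\in\Lambda}a_\lambda\psi_\lambda
\]
is an isomorphism of $b_k(\Lambda)$ onto $\Bs^{s_k}_{p_kq_k}(\R^n)$. The series
converges unconditionally in $\Ss'(\R^n)$, and the coefficients of $f$ are
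$c_\lambda(f)=2^{jn}(f,\psi_\lambda)$.
\end{prop}

We take $N$ so large that the elements of both Besov spaces are distributions of
order at most $N$. Then $c_\lambda(f)$ depends only on the restriction of $f$ to
any open set containing $\supp\psi_\lambda$.

\begin{prop}[{\cite[Theorems 2.2 and 4.1]{Ryc}}]\label{prop:ext}
If $\Omega$ is a bounded Lipschitz open set, there is a bounded linear map
$E:\Bs^{s_0}_{p_0q_0}(\Omega)\to\Bs^{s_0}_{p_0q_0}(\R^n)$ with
$(Ef)|_\Omega=f$.
\end{prop}

By Proposition~\ref{prop:wavelet}, Theorem~\ref{thm:Rn} is a statement about
$b_0(\Lambda)\subset b_1(\Lambda)$. The next lemma turns Theorem~\ref{thm:dom}
into a statement about $b_0(D)\subset b_1(D)$.

\begin{lem}\label{lem:reduction}
Let $\Omega$ be as in Theorem~\ref{thm:dom} and put
$X_k=\Bs^{s_k}_{p_kq_k}(\Omega)$. Then $X_0\subset X_1$ if and only if
$b_0(D)\subset b_1(D)$. In that case each of the two inclusion maps is obtained
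from the other by composing on both sides with bounded operators.
\end{lem}

\begin{proof}
The set $\Omega$ contains a ball and is contained in a ball. So for a large
integer $A$ we can choose, for every $j\ge0$,
\begin{itemize}
\item a set $R_j\subset\Lambda_{j+A}$ of $2^{jn}$ indices $\lambda$, all with
      $\supp\psi_\lambda\subset\Omega$;
\item a set $S_j\subset\Lambda_j$ of $2^{(j+A)n}$ indices, containing every
      $\lambda\in\Lambda_j$ for which $\supp\psi_\lambda$ meets $\Omega$.
\end{itemize}
Identify $R_j$ with $D_j$ and $S_j$ with $D_{j+A}$, and let $R=\bigcup_jR_j$,
$S=\bigcup_jS_j$. A shift by $A$ levels multiplies $\|\cdot\|_k$ by a constant.
Hence the maps
\[
 P_Ra=\sum_{\lambda\in R}a_\lambda\psi_\lambda|_\Omega,\qquad
 P_Sa=\sum_{\lambda\in S}a_\lambda\psi_\lambda|_\Omega
\]
are bounded from $b_k(D)$ to $X_k$ for $k=0,1$. In the other direction, put
\[
 C_Rf=(c_\lambda(\tilde f))_{\lambda\in R},\qquad
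 C_Sf=(c_\lambda(Ef))_{\lambda\in S},
\]
where $\tilde f$ is any extension of $f$ in either Besov space, and $C_Sf$ is
zero on the first $A$ levels of $D$. The sequence $C_Rf$ does not depend on
$\tilde f$. Taking the infimum over $\tilde f$ shows that $C_R:X_k\to b_k(D)$ is
bounded, and $C_S:X_0\to b_0(D)$ is bounded because $E$ is.

We have $C_RP_Ra=a$ for $a\in b_0(D)$. We also have $P_SC_Sf=f$ for $f\in X_0$,
since the wavelets not indexed by $S$ vanish on $\Omega$. Thus each inclusion
implies the other, and the inclusion map $J:X_0\to X_1$ satisfies
$\iota=C_RJP_R$ and $J=P_S\iota C_S$.
\end{proof}

\section{Embeddings Between Sequence Spaces}\label{sec:seq}

In this section either $\Gamma=D$, or $\Gamma=\Lambda$ and $p_0\le p_1$. If
$\mu_j$ is the uniform probability measure on $D_j$, then for $\Gamma=D$ we have
\begin{equation}\label{eq:prob}
 |a_j|_k=2^{js_k}\|a_j\|_{L^{p_k}(\mu_j)}.
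\end{equation}
On every level,
\begin{equation}\label{eq:level}
 |a_j|_1\le2^{-jd}|a_j|_0 .
\end{equation}
For $p_0\le p_1$ this is the inequality
$\|\cdot\|_{\ell^{p_1}}\le\|\cdot\|_{\ell^{p_0}}$, and equality holds for a
coordinate vector. For $p_0>p_1$ it follows from \eqref{eq:prob} and H\"older's
inequality, and equality holds for a constant vector. So we can fix vectors
$u_j$ on $\Gamma_j$ with $|u_j|_0=1$ and $|u_j|_1=2^{-jd}$. For scalars $t_j$,
\begin{equation}\label{eq:test}
 \|(t_ju_j)_j\|_0=\|(t_j)_j\|_{\ell^{q_0}},\qquad
 \|(t_ju_j)_j\|_1=\|(2^{-jd}t_j)_j\|_{\ell^{q_1}}.
\end{equation}
These observations settle the easy cases.

\begin{prop}\label{prop:easy}
\leavevmode
\begin{enumerate}[(i)]
\item We have $b_0(\Gamma)\subset b_1(\Gamma)$ if and only if $d>0$, or $d=0$
      and $q_0\le q_1$. The map $\iota$ is then bounded.
\item If $d=0$ and $q_0\le q_1$, then $\iota$ is not compact. If moreover
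      $q_0=q_1$, it is not strictly singular.
\item If $\Gamma=D$ and $d>0$, then $\iota$ is compact and finitely strictly
      singular.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By \eqref{eq:level}, $\|a\|_1\le\|(2^{-jd})_j\|_{\ell^{q_1}}\|a\|_0$ if
$d>0$, and $\|a\|_1\le\|a\|_0$ if $d=0$ and $q_0\le q_1$. In the other cases
\eqref{eq:test} gives a counterexample: take $t_j=2^{jd/2}$ if $d<0$, and
$t\in\ell^{q_0}\setminus\ell^{q_1}$ if $d=0$ and $q_0>q_1$.

(ii) By \eqref{eq:test}, the inclusion $\ell^{q_0}\to\ell^{q_1}$ is a
restriction of $\iota$.

(iii) Keeping only the levels $j\le h$ gives an operator of finite rank within
$\eps_h=\|(2^{-jd})_{j>h}\|_{\ell^{q_1}}$ of $\iota$, and $\eps_h\to0$. So
$\iota$ is compact. If $M\eps_h<1$, this operator is injective on every
$M$-subspace, and its rank bounds the dimension.
\end{proof}

We come to the key lemma. For a countable family $(Y_i)_{i\in I}$ of
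quasi-normed spaces and $x\in\prod_iY_i$, write
$\|x\|_{\ell^q}$ for the $\ell^q$ quasi-norm of $(\|x_i\|)_{i\in I}$. Recall
that a quasi-norm is a \emph{$\tau$-norm} if
$\|y+y'\|^\tau\le\|y\|^\tau+\|y'\|^\tau$. A maximum over the empty set is $0$.

\begin{lem}\label{lem:key}
Given $0<q<r\le\infty$, $0<\tau\le1$ and $M\ge1$, there is
$K=K(q,r,\tau,M)\ge1$ with the following property. Let the spaces $Y_i$ be
$\tau$-normed, and let $V\subset\prod_iY_i$ be a linear subspace such that
\[
 \|x\|_{\ell^q}\le M\|x\|_{\ell^r}<\infty\qquad(x\in V).
\]
Then there is a set $F\subset I$ with $\#F\le K$ such that
\[
 \|x\|_{\ell^r}\le K\max_{i\in F}\|x_i\|\qquad(x\in V).
\]
\end{lem}

\begin{proof}
Since $\|x\|_{\ell^r}\le\|x\|_{\ell^q}^{q/r}\|x\|_{\ell^\infty}^{1-q/r}$, the
hypothesis gives
\begin{equation}\label{eq:flat}
 \|x\|_{\ell^q}\le L\|x\|_{\ell^\infty}\qquad(x\in V),\qquad
 L:=M^{1/(1-q/r)}.
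\end{equation}
Let $m$ be the least integer greater than $3^{q/\tau}L^q$, and put
$\delta=(2m)^{-1/\tau}$. For $x\in V$ with $\|x\|_{\ell^\infty}=1$, call
\[
 H(x):=\{i:\|x_i\|>\delta\}
\]
the \emph{hump} of $x$. By \eqref{eq:flat}, it has at most $(L/\delta)^q$
elements, and it contains an index at which $\|x_i\|=1$.

There cannot be $m$ pairwise disjoint humps. Otherwise, let $x$ be the sum of
the $m$ corresponding vectors. At each index, all the summands but at most one
have $\|\cdot\|^\tau\le1/(2m)$. Hence $\|x_i\|^\tau\le3/2$ for every $i$, and
$\|x_i\|^\tau\ge1/2$ for at least one $i$ in each of the $m$ humps. Now
\eqref{eq:flat} gives $m(1/2)^{q/\tau}\le L^q(3/2)^{q/\tau}$, contrary to the
choice of $m$.

Let $F$ be the union of a maximal family of pairwise disjoint humps. Then
$\#F\le m(L/\delta)^q$, and by maximality $F$ meets every hump. By homogeneity,
$\max_{i\in F}\|x_i\|\ge\delta\|x\|_{\ell^\infty}$ on $V$. As
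$\|x\|_{\ell^r}\le\|x\|_{\ell^q}\le L\|x\|_{\ell^\infty}$, we may take
$K=\max\big(m(L/\delta)^q,L/\delta\big)$.
\end{proof}

All the singularity assertions in the critical case now follow together.

\begin{prop}\label{prop:critical}
Let $d=0$ and $q_0<q_1$.
\begin{enumerate}[(i)]
\item If $\Gamma=D$, then $\iota$ is strictly singular.
\item If $p_0<p_1$, then $\iota$ is finitely strictly singular.
\item If $\Gamma=D$ and $p_1<p_0=\infty$, then $\iota$ is finitely strictly
      singular.
\end{enumerate}
\end{prop}

\begin{proof}
Let $V$ be an $M$-subspace for $\iota$. By \eqref{eq:level}, every $a\in V$
satisfies
\[
 \big\|(|a_j|_1)_j\big\|_{\ell^{q_0}}\le\|a\|_0\le M\|a\|_1
 =M\big\|(|a_j|_1)_j\big\|_{\ell^{q_1}}.
\]
Apply Lemma~\ref{lem:key} with $(q,r)=(q_0,q_1)$ and
$Y_j=(\ell^{p_1}(\Gamma_j),|\cdot|_1)$, which is $\min(1,p_1)$-normed. With
$C=MK$, a constant independent of $V$, we get a set $F$ of at most $C$ levels
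such that
\begin{equation}\label{eq:local}
 \max_{j\in F}|a_j|_0\le\|a\|_0\le C\max_{j\in F}|a_j|_1\qquad(a\in V).
\end{equation}
In particular, an element of $V$ is determined by its restriction to
$\Gamma_F:=\bigcup_{j\in F}\Gamma_j$.

\smallskip
(i) The set $\Gamma_F$ is finite, so $\dim V<\infty$.

\smallskip
(ii) Here $s_0-n/p_0=s_1-n/p_1=:\sigma$. Regard $z=(2^{j\sigma}a_j)_{j\in F}$ as
a scalar sequence on $\Gamma_F$. By \eqref{eq:local},
\[
 \|z\|_{\ell^{p_0}}\le C^{1/p_0}\max_{j\in F}|a_j|_0
 \le C^{1+1/p_0}\|z\|_{\ell^{p_1}}.
\]
Apply Lemma~\ref{lem:key} again, with $(q,r)=(p_0,p_1)$ and $Y_i=\R$. It shows
that $z$, and hence $a$, is determined by a fixed set of at most
$K'=K(p_0,p_1,1,C^{1+1/p_0})$ scalar coordinates. So $\dim V\le K'$.

\smallskip
(iii) Here $s_0=s_1=:s$. Regard $z=(2^{js}a_j)_{j\in F}$ as a function on
$\Gamma_F$, and give this set the measure $\mu=\sum_{j\in F}\mu_j$, of mass at
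most $C$. Put $p=\max(2,p_1)$. By \eqref{eq:prob} and \eqref{eq:local},
\[
 \|z\|_{L^\infty}^p\le C^p\int|z|^p\,d\mu
 \le C^p\|z\|_{L^\infty}^{p-2}\int z^2\,d\mu,
 \qquad\text{so}\qquad
 \|z\|_{L^\infty}^2\le C^p\int z^2\,d\mu.
\]
Let $e_1,\dots,e_\nu$, where $\nu=\dim V$, be an $L^2(\mu)$-orthonormal basis of
the space of these functions $z$. For $t\in\Gamma_F$, the function
$z=\sum_ie_i(t)e_i$ has $z(t)=\int z^2\,d\mu=\sum_ie_i(t)^2$. Hence
$\sum_ie_i(t)^2\le C^p$, and integration in $t$ gives $\nu\le C^{p+1}$.
\end{proof}

It remains to rule out finite strict singularity in the other critical cases.

\begin{prop}\label{prop:notFSS}
Let $\Gamma=D$, $d=0$ and $q_0\le q_1$. If $p_1\le p_0<\infty$ or
$p_0=p_1=\infty$, then $\iota$ is not finitely strictly singular.
\end{prop}

\begin{proof}
Here $s_0=s_1$. Identify $D_j$ with $\{-1,1\}^{jn}$, and let $V_j$ be the span
of the $jn$ coordinate functions $r_i$, extended by zero to the other levels.
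Khintchine's inequality \cite[Appendix C]{Gra} states that, for $0<p<\infty$,
the quantity $\|\sum_ic_ir_i\|_{L^p(\mu_j)}$ is equivalent to $\|c\|_{\ell^2}$
with constants depending only on $p$. So if $p_0<\infty$, then by
\eqref{eq:prob} all the $V_j$ are $M$-subspaces for one $M$. If $p_0=p_1$, this
is trivially true with $M=1$. Finally, $\dim V_j=jn\to\infty$.
\end{proof}

\section{Proof of Theorems \ref{thm:dom} and \ref{thm:Rn}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
By Lemma~\ref{lem:reduction}, it suffices to consider $\iota$ for $\Gamma=D$.
Proposition~\ref{prop:easy} proves (i) and (ii). It also shows that $\iota$ is
finitely strictly singular if $d>0$, and not strictly singular if $d=0$ and
$q_0=q_1$.

There remains the case $d=0$, $q_0<q_1$, in which $\iota$ is not compact. It is
strictly singular by Proposition~\ref{prop:critical}(i). If $p_0<p_1$ or
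$p_1<p_0=\infty$, it is finitely strictly singular by
Proposition~\ref{prop:critical}(ii) and (iii). For all other $p_0,p_1$ it is
not, by Proposition~\ref{prop:notFSS}. These cases exhaust the parameters, so
the equivalences (iii)--(v) follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Rn}]
By Proposition~\ref{prop:wavelet}, it suffices to consider $\Gamma=\Lambda$. On
sequences supported in the infinite level $\Lambda_0$, the two quasi-norms are
those of $\ell^{p_0}$ and $\ell^{p_1}$. Therefore the inclusion fails if
$p_0>p_1$, it is never compact, and it is not strictly singular if $p_0=p_1$.
With Proposition~\ref{prop:easy}(i), this proves (i) and settles the case
$p_0=p_1$.

Now let $p_0<p_1$. If $d=0$, then $\iota$ is not strictly singular for
$q_0=q_1$, by Proposition~\ref{prop:easy}(ii), and it is finitely strictly
singular for $q_0<q_1$, by Proposition~\ref{prop:critical}(ii). If $d>0$, choose
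$0<r<q_1$ and factor $\iota$ as
\[
 b^{s_0}_{p_0q_0}(\Lambda)\hookrightarrow b^{s_0-d}_{p_0r}(\Lambda)
 \hookrightarrow b^{s_1}_{p_1q_1}(\Lambda).
\]
The first map is bounded by Proposition~\ref{prop:easy}(i), and the second is
finitely strictly singular by Proposition~\ref{prop:critical}(ii). So $\iota$ is
finitely strictly singular. All cases are now decided, and (ii) and (iii) follow.
\end{proof}

\section{On Homogeneous Besov Embeddings}\label{sec:homo}

The same proof covers the homogeneous spaces $\dot\Bs^s_{pq}(\R^n)$, whose
elements are taken modulo polynomials.

\begin{thm}[{\cite[Theorem 5.1]{CLY}}]
The inclusion $\dot\Bs^{s_0}_{p_0q_0}(\R^n)\subset\dot\Bs^{s_1}_{p_1q_1}(\R^n)$
holds if and only if $p_0\le p_1$, $d=0$ and $q_0\le q_1$. It is never compact.
It is finitely strictly singular if $p_0<p_1$ and $q_0<q_1$, and otherwise it is
not strictly singular.
\end{thm}

\begin{proof}
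The expansion in Meyer wavelets identifies all the spaces
$\dot\Bs^s_{pq}(\R^n)$ simultaneously with the spaces of
Definition~\ref{def:seq}, now with infinite levels indexed by $j\in\Z$; see
\cite[Chapters 6 and 7]{FJW}. As before, level $0$ shows that $p_0\le p_1$ is
necessary, and it excludes compactness and, for $p_0=p_1$, strict singularity.
Let $p_0\le p_1$. If $d\ne0$, then \eqref{eq:test} with $t_j=2^{-|jd|/2}$ shows
that the inclusion fails. If $d=0$, the proofs of
Propositions~\ref{prop:easy}(i), (ii) and \ref{prop:critical}(ii) apply
unchanged, since they do not use the order of the levels.
\end{proof}

\section{Further Remarks}\label{sec:further}

The boundary of $\Omega$ enters only through Proposition~\ref{prop:ext}. Thus
Theorem~\ref{thm:dom} holds for every non-empty bounded open set on which the
source space has a bounded linear extension operator. Nothing is required of the
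target space.

The constant $K$ in Lemma~\ref{lem:key} grows at most like a power of $M$. So do
the dimension bounds in Proposition~\ref{prop:critical}(ii) and (iii), and hence
the Bernstein numbers in those cases decay at least like a negative power of
their index. We have not tried to optimize the exponent, which plays no role in
the classification. For $p_0<p_1$, Milman's lemma gives a better one; see
\cite[Proposition 3.5]{CLY}.

\begin{thebibliography}{CLY25}

\bibitem[BG89]{BG}
J. Bourgain and M. Gromov, \emph{Estimates of Bernstein widths of Sobolev
spaces}, Geometric aspects of functional analysis (1987--88), Lecture Notes in
Math. 1376, Springer, 1989, 176--185.

\bibitem[CLY24]{CLY}
C. Y. Chuah, J. Lang and L. Yao, \emph{A classification theorem on non-compact
embeddings between Besov spaces}, arXiv:2410.10731.

\bibitem[CLY25]{CLY2}
C. Y. Chuah, J. Lang and L. Yao, \emph{A Bourgain--Gromov problem on non-compact
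Sobolev--Lorentz embeddings}, arXiv:2502.05308.

\bibitem[EL25]{EL}
D. E. Edmunds and J. Lang, \emph{Notes on non-compact maps and the importance of
Bernstein numbers}, arXiv:2503.19600.

\bibitem[ER60]{ER}
P. Erd\H os and R. Rado, \emph{Intersection theorems for systems of sets},
J. London Math. Soc. \textbf{35} (1960), 85--90.

\bibitem[FJW91]{FJW}
M. Frazier, B. Jawerth and G. Weiss, \emph{Littlewood--Paley theory and the
study of function spaces}, CBMS Regional Conference Series in Mathematics 79,
Amer. Math. Soc., 1991.

\bibitem[Gra14]{Gra}
L. Grafakos, \emph{Classical Fourier analysis}, 3rd ed., Graduate Texts in
Mathematics 249, Springer, 2014.

\bibitem[Gro54]{Gro}
A. Grothendieck, \emph{Sur certains sous-espaces vectoriels de $L^p$},
Canad. J. Math. \textbf{6} (1954), 158--160.

\bibitem[LM23]{LM}
J. Lang and Z. Mihula, \emph{Different degrees of non-compactness for optimal
Sobolev embeddings}, J. Funct. Anal. \textbf{284} (2023); arXiv:2211.07282.

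\bibitem[LRP14]{LRP}
P. Lef\`evre and L. Rodr\'iguez-Piazza, \emph{Finitely strictly singular
operators in harmonic analysis and function theory}, Adv. Math. \textbf{255}
(2014), 119--152.

\bibitem[Mil70]{Mil}
V. D. Milman, \emph{Operators of class $C_0$ and $C_0^*$} (Russian),
Teor. Funktsi\u{\i} Funktsional. Anal. i Prilozhen. \textbf{10} (1970), 15--26.

\bibitem[Pli04]{Pli}
A. Plichko, \emph{Superstrictly singular and superstrictly cosingular
operators}, Functional analysis and its applications, North-Holland Math. Stud.
197, Elsevier, 2004, 239--255.

\bibitem[Rud91]{Rud}
W. Rudin, \emph{Functional analysis}, 2nd ed., McGraw-Hill, 1991.

\bibitem[Ryc99]{Ryc}
V. S. Rychkov, \emph{On restrictions and extensions of the Besov and
Triebel--Lizorkin spaces with respect to Lipschitz domains},
J. London Math. Soc. (2) \textbf{60} (1999), 237--257.

\bibitem[Tri08]{Tri}
H. Triebel, \emph{Function spaces and wavelets on domains}, EMS Tracts in
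Mathematics 7, European Mathematical Society, 2008.

\end{thebibliography}

\end{document}
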